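\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sla}[1]{#1\!\!\!/}
\title{Superluminal velocities and nonlocality in relativistic mechanics without absolute time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Relativistic mechanics with a scalar potential admits superluminal velocities and nonlocal forces, but these forces act at equal values of an absolute time. We show that the absolute time can be removed. The force on a particle is made to depend on the other trajectories only through their asymptotic velocities, so that no synchronization and no foliation is needed. We construct a Bohmian realization for any number of entangled particles of spin 0 or $\frac12$ in external fields. It is deterministic, and covariant under a separate Poincar\'e transformation of each particle. We prove that the trajectories exist almost surely, are unique, and have outgoing velocities distributed exactly by the Born rule. In one example the particles both cross the light barrier and violate a Bell inequality. For free spinless particles, the new law is the limit of the absolute-time theory in its spacetime ensemble.
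\end{abstract}

\section{Introduction}

It is widely held that a deterministic theory of particle trajectories can reproduce quantum correlations only if it contains some notion of simultaneity. The notion may be hidden, and it may be introduced covariantly, but something seems needed to tell which point of one trajectory acts on which point of another. This turns out not to be so.

Our starting point is the work of Nikoli\'c \cite{nik}, who showed that a scalar potential makes superluminal velocities and nonlocal forces compatible with relativity, with Bohmian mechanics of spinless particles as an example. In that theory all trajectories are synchronized by one parameter, which plays the role of an absolute time. Its statistics is a further difficulty. Agreement with quantum theory has been argued from the spacetime density $|\psi|^2$ \cite{nikprob}, but this density is not normalizable, and a recent response to that objection modifies both the density and the guiding equation \cite{hern}.

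The relativistic Bohmian models with established quantum statistics use a foliation of spacetime. It may be postulated \cite{hbd}, extracted from the wave function \cite{dgnsz,nikfol}, or treated as a hidden variable \cite{drezet}, and it continues to be regarded as necessary \cite{amblard}. Models that use only a synchronization \cite{berndl} or light cones \cite{squires,gt} have resisted statistical analysis, and the authors of \cite{dgnsz} consider their agreement with quantum theory unlikely. Galvan \cite{galvan} showed that the distribution of asymptotic velocities, if these exist, does not depend on the foliation. His covariant model is a union over flat foliations and gives no probabilities to positions at finite times.

In this paper we retain superluminal velocities and nonlocal forces, dispense with both the synchronization and the foliation, and obtain the Born rule exactly. The particles are put in an order, and each one feels the outgoing velocities of its predecessors and the incoming velocities of its successors. We prove that this law defines a normalized probability on entire trajectories, with an initial distribution that does not depend on the external fields. We also derive the law as a limit of the theory of \cite{nik}, and thereby find the statistics of that theory. As in \cite{hbd}, the particles are entangled but have no interaction Hamiltonian.

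Several ingredients have precedents. Dependence on the future occurs in \cite{wf,gt} and in Sutherland's model \cite{suth}, where a final state is an independent boundary condition. Here the final data are computed from the initial ones. Conditioning on particles that have already escaped is used in nonrelativistic scattering in \cite{dkmr}. Asymptotic Bohmian velocities were established in \cite{rdm} for the Schr\"odinger equation, and studied for the Dirac equation in one dimension \cite{npt} and nonrigorously in three \cite{kt}. Our flux estimates follow the method of \cite{bdgpz,tt}.

In Sec.~\ref{S2} we recall the theory with absolute time. Sec.~\ref{S3} develops the kinematics of trajectories that extend to timelike infinity. The new dynamics and the main results are in Sec.~\ref{S4}, examples in Sec.~\ref{S5}, and conclusions in Sec.~\ref{S6}. Two appendices contain the asymptotic calculations. We use $\hbar=c=1$ and the signature $(+,-,-,-)$.

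\section{Preliminaries: Aspects of mechanics with absolute time}
\label{S2}

In \cite{nik}, $n$ trajectories $X_a(s)$ obey
\begin{equation}\label{old}
m_a\ddot X_a^\mu=\partial_a^\mu U(X_1,\ldots,X_n),\qquad
\sum_a m_a\dot X_a^2=2U .
\end{equation}
The Bohmian example is obtained from a function $\psi=Re^{iS}$ that solves the Klein-Gordon equation in each argument, by setting
\begin{equation}\label{oldB}
\dot X_a^\mu=-\frac{1}{m_a}\,\partial_a^\mu S(X_1(s),\ldots,X_n(s)) .
\end{equation}
This flow preserves the infinite measure $|\psi|^2d^{4n}x$.

A solution of (\ref{old}) consists of $n$ curves together with a rule that matches their points. Let us see when the rule can be ignored. Suppose that the shift $X_b(s)\to X_b(s+c)$ of any single trajectory takes solutions to solutions. Differentiating the equation of a particle $a\ne b$ at $c=0$ gives
\begin{equation}
\dot X_b^\nu\,\partial_{b\nu}\partial_a^\mu U=0 .
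\end{equation}
The positions and $\dot X_b$ are arbitrary, because the constraint in (\ref{old}) can always be solved for $\dot X_a$. So all mixed derivatives vanish and $U=\sum_aU_a(X_a)$. Hence {\em every nonlocal potential in (\ref{old}) makes the synchronization physical}. To remove it we must change what the potential depends on.

\section{Relativistic kinematics at timelike infinity}
\label{S3}

\subsection{Asymptotic velocities and regular currents}

Let $H$ be the hyperboloid $v^2=1$, $v^0>0$, with the invariant measure $dv=d^3v/v^0$. A curve {\em comes in} with velocity $v\in H$ if $X^0\to-\infty$ and ${\bf X}/X^0\to{\bf v}/v^0$ at its initial end. It {\em goes out} with velocity $v$ if $X^0\to+\infty$ and ${\bf X}/X^0\to{\bf v}/v^0$ at its final end. We denote these velocities by $v^-$ and $v^+$. They are Lorentz vectors, unchanged by translations and reparameterizations.

Inside the light cone we write $x=\tau v$, with $\tau<0$ in the past cone, so that $d^4x=|\tau|^3d\tau\,dv$. Let $j$ be a smooth current with $\partial_\mu j^\mu=0$, and let $j^\tau,j^i$ be its components in the coordinates $(\tau,v^1,v^2,v^3)$. By a trajectory of $j$ we mean a maximal integral curve on which $j\ne0$.

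We call $j$ {\em regular} if there are smooth densities $\varrho^\pm(v)\ge0$, with the same finite integral $Q$, for which the following holds.
\begin{itemize}
\item[(R1)] For some $m>0$ and smooth $b^i_\pm(v)$, as $\tau\to\pm\infty$,
\begin{equation}\label{R1}
|\tau|^3j^\tau=\varrho^\pm+O(\tau^{-1}),\qquad
|\tau|^3j^i=\tau^{-1}{\rm Re}\,[b^i_\pm e^{2im\tau}]+O(\tau^{-2}).
\end{equation}
The estimates are uniform on compact sets of $v$, and hold also for the $v$-derivatives of the remainders.
\item[(R2)] On compact subsets of $\{\varrho^\pm>0\}$, the vector $j$ is future-directed timelike or lightlike for large $\pm\tau$.
\item[(R3)] The current is integrable on every slab $|t|\le T$, and
$\limsup_{t\to\pm\infty}\int|j^0|\,d^3x\le Q$.
\end{itemize}
At finite times $j$ may be spacelike or past-directed.

\subsection{The trajectory with a given asymptotic velocity}

Fix a closed ball of velocities on which $\varrho^+>0$. For large $\tau$ the trajectories over this ball obey
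\begin{equation}
\frac{d{\bf v}}{d\tau}=\tau^{-1}{\rm Re}\,[\boldsymbol\beta(v)e^{2im\tau}]+O(\tau^{-2}),
\qquad \beta^i=b^i_+/\varrho^+ .
\end{equation}
The first term is removed by the change of variable
\begin{equation}
{\bf y}={\bf v}-\frac{1}{2m\tau}\,{\rm Im}\,[\boldsymbol\beta(v)e^{2im\tau}] ,
\end{equation}
which gives $d{\bf y}/d\tau={\bf G}(\tau,{\bf y})$ with $|{\bf G}|+|\partial_{\bf y}{\bf G}|\le C\tau^{-2}$. A trajectory goes out with a velocity $v^+$ in the interior of the ball precisely when, for large $\tau$,
\begin{equation}\label{inteq}
{\bf y}(\tau)={\bf v}^+-\int_\tau^\infty{\bf G}(\tau',{\bf y}(\tau'))\,d\tau' .
\end{equation}
For $\tau\ge\tau_0$, with $\tau_0$ large, the right-hand side is a contraction in the supremum norm. So there is exactly one such trajectory.

Differentiating (\ref{inteq}), we find that the map $v^+\mapsto v(\tau)$ is $C^1$ and differs from the identity by $O(\tau^{-1})$, together with its first derivative. The flux of $j$ through a tube of trajectories does not depend on $\tau$. Letting $\tau\to\infty$ in (\ref{R1}), we see that it equals $\int\varrho^+dv$ over the outgoing velocities of the tube. The same holds in the past.

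Thus each $v^-$ with $\varrho^-(v^-)>0$ labels exactly one trajectory. The points of labelled trajectories form an open set. On it the label is a $C^1$ function, which pulls $\varrho^-dv$ back to the flux form of $j$. For any measurable piece $B$ of a hypersurface, the area formula therefore gives
\begin{equation}\label{flux}
\int_{\text{labels of points of }B}\varrho^-\,dv\;\le\;\int_B|j^\mu d\sigma_\mu| .
\end{equation}
Equality holds if all points of $B$ have labels and these are distinct.

\subsection{From past infinity to future infinity}

It remains to show that a trajectory that comes in also goes out. Fix $\epsilon>0$ and compact sets $K^\pm\subset\{\varrho^\pm>0\}$ with $\int_{K^\pm}\varrho^\pm dv>Q-\epsilon$.

For large $T$, the trajectories coming in from $K^-$ first cross $t=-T$ in a compact set $K_T^-$. Those going out to $K^+$ last cross $t=T$ in a compact set $K_T^+$. Both sets lie in $|{\bf x}|<T$, have $j^0>0$ by (R2), and carry flux greater than $Q-\epsilon$. By (R3), for large $T$ the rest of each plane carries absolute flux less than $2\epsilon$. Again by (R3), there is $r>T$ such that the side of the cylinder
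\begin{equation}
Z=\{|t|\le T,\ |{\bf x}|\le r\}
\end{equation}
carries absolute flux less than $\epsilon$.

Follow the trajectories from $K_T^-$ into $Z$ along $dX/ds=j$. Those that never leave $Z$ exist for all $s>0$. They are distinct and not periodic, and the flow preserves volume. If their flux were positive they would fill an infinite volume inside $Z$, so their flux is zero.

Any other trajectory has a first exit point. This point is not in $K^-_T$, where $j$ points strictly inward. If it is in $K_T^+$, the trajectory goes out with a velocity in $K^+$. By (\ref{flux}), the labels of the trajectories that exit elsewhere have measure less than $5\epsilon$. So the labels of those that go out have measure greater than $Q-6\epsilon$, and $\epsilon$ is arbitrary.

The labels whose trajectories go out with $\varrho^+(v^+)>0$ form an open set. On it the map $v^-\mapsto v^+$ is $C^1$, is injective by uniqueness in (\ref{inteq}), and preserves flux. Since both densities have integral $Q$, we have proved:

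\begin{quote}
{\bf (I)} {\em For a regular current and $\varrho^-dv$-almost every $v^-$, the unique trajectory that comes in with $v^-$ goes out with a velocity $v^+$ at which $\varrho^+>0$. The map $v^-\mapsto v^+$ is injective and takes $\varrho^-dv$ to $\varrho^+dv$.}
\end{quote}

\section{Relativistic dynamics}
\label{S4}

\subsection{Action and equations of motion}
\label{S41}

Number the particles from 1 to $n$, and give particle $a$ access to the data
\begin{equation}\label{w}
w_a=(v_1^+,\ldots,v_{a-1}^+,v_{a+1}^-,\ldots,v_n^-).
\end{equation}
Each trajectory has its own parameter $s_a$ and its own intrinsic metric $h_a(s_a)$. We take
\begin{equation}\label{action}
A=-\sum_a\int ds_a\sqrt{h_a}\left[\frac{\dot X_a^2}{2h_a}+m_aU_a(X_a|w_a)\right],
\end{equation}
which is invariant under $n$ independent reparameterizations. Variations of compact support do not change any $w_a$. In the gauge $\sqrt{h_a}=1/m_a$ they give
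\begin{equation}\label{eom}
m_a\ddot X_a^\mu=\partial^\mu U_a(X_a|w_a),\qquad
m_a\dot X_a^2=2U_a(X_a|w_a).
\end{equation}
There are now $n$ constraints instead of one. Each particle has its own dynamical mass $M_a^2=2m_aU_a$ and is superluminal where $U_a<0$. The force depends on the other trajectories, but no point of one trajectory is matched with a point of another.

The system is triangular. The potential of particle 1 is fixed by incoming data. Its trajectory supplies $v_1^+$, which fixes the potential of particle 2, and so on. No consistency condition around a causal loop arises. We now let a wave function determine the motion in this way.

\subsection{Wave equation of a single particle}
\label{S42}

A particle of {\em spin 0} has a positive-frequency wave function $\phi$, possibly with an internal index, and
\begin{equation}
(D^\mu D_\mu+m^2)\phi=0,\qquad j^\mu=-\frac1m\,{\rm Im}\,(\phi^\dagger D^\mu\phi).
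\end{equation}
It is either free or crosses a plane pulse, a field that creates no pairs. In a suitable frame the pulse is
\begin{equation}\label{pulse}
D_1=\partial_1+i\,{\cal A}(u)N,\qquad D_\mu=\partial_\mu\ \ (\mu\ne1),\qquad u=t-x^3 .
\end{equation}
Here $N$ is a constant Hermitian charge matrix, and the smooth profile ${\cal A}$ equals $0$ for $u\le u_0$ and a constant $K$ for $u\ge u_0+1$.

A particle of {\em spin $\frac12$} obeys the Dirac equation in an arbitrary smooth electromagnetic potential of compact support in spacetime. Its current is $j^\mu=\bar\phi\gamma^\mu\phi$, and both signs of energy are allowed.

In both cases $m>0$, and a free solution has the form
\begin{equation}\label{free}
\phi(x)=\left(\frac{m}{2\pi}\right)^{3/2}\int dv\left[e^{-imv\cdot x}f_+(v)+e^{imv\cdot x}f_-(v)\right].
\end{equation}
For spin 0 we have $f_-=0$, and for spin $\frac12$ we have $\sla{v}f_\pm=\pm f_\pm$. We call $f=f_++f_-$ the amplitude and take it to be a Schwartz function of ${\bf v}$. The symbol $|f|^2$ means $f^\dagger f$ for spin 0 and $\bar f\sla{v}f$ for spin $\frac12$. The latter is the ordinary squared norm of the spinor in the rest frame of $v$.

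Let $j[f]$ be the current of the solution that has amplitude $f$ before the field acts. After the field has acted, the solution is free up to a gauge transformation, with amplitude $\hat Sf$. In Appendix~\ref{AA} we show that $\hat S$ is unitary in $L^2(dv)$ and continuous on Schwartz functions, and that $j[f]$ is regular with
\begin{equation}\label{rho}
\varrho^-=|f|^2,\qquad \varrho^+=|\hat Sf|^2 .
\end{equation}
If $f$ carries further indices, we sum $j[f]$ and $|f|^2$ over an orthonormal basis for them. Finite sums of this kind are again regular.

\subsection{Generalization to many particles}

The many-time wave function $\psi(x_1,\ldots,x_n)$ satisfies one of these wave equations in each argument. It is fixed by its incoming amplitude $F(v_1,\ldots,v_n)$, a Schwartz function with $\int|F|^2dv_1\cdots dv_n=1$ and arbitrary entanglement. Put
\begin{equation}
F_0=F,\qquad F_a=\hat S_1\cdots\hat S_aF ,
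\end{equation}
where $\hat S_b$ acts on the $b$-th argument. All $F_a$ are normalized Schwartz functions. The quantum prediction for the joint density of the outgoing velocities is $|F_n|^2$.

Our law of motion is that $X_a$ is a trajectory of the current
\begin{equation}\label{law}
j_a(x|w_a)=j\big[F_{a-1}(v_1^+,\ldots,v_{a-1}^+,\,\cdot\,,v_{a+1}^-,\ldots,v_n^-)\big](x).
\end{equation}
In words, particle $a$ is guided by $\psi$ with the earlier arguments placed at the future ends of their trajectories and the later arguments at the past ends. The initial data are $v_1^-,\ldots,v_n^-$, and we distribute them with the density $|F|^2$. This density does not depend on the external fields.

For free one-component particles of spin 0, write the solution with the amplitude in (\ref{law}) as $\phi_a=R_ae^{iS_a}$, and choose $s_a$ so that $\dot X_a^\mu=-\partial^\mu S_a/m_a$. The Klein-Gordon equation gives $(\partial S_a)^2=2m_aU_a$, where
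\begin{equation}
U_a(x|w_a)=\frac{m_a}{2}+\frac{1}{2m_a}\frac{\partial^\mu\partial_\mu R_a}{R_a}.
\end{equation}
Differentiating along the trajectory gives (\ref{eom}). So in this case (\ref{law}) is an instance of the classical mechanics (\ref{action}).

\subsection{Existence, uniqueness and the Born rule}

Define the intermediate configurations
\begin{equation}
v^{(a)}=(v_1^+,\ldots,v_a^+,v_{a+1}^-,\ldots,v_n^-),\qquad a=0,\ldots,n .
\end{equation}
Suppose that $v^{(a-1)}$ is almost surely determined by the initial data and has density $|F_{a-1}|^2$. This is true for $a=1$. All its entries except the $a$-th make up $w_a$. For fixed $w_a$ the current (\ref{law}) is regular, and by (\ref{rho}) its densities are $|F_{a-1}|^2$ and $|F_a|^2$, viewed as functions of the $a$-th entry. By (I), the trajectory $X_a$ exists and is unique for almost every $v_a^-$, and passing from $v_a^-$ to $v_a^+$ takes the first density to the second.

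The estimates in (\ref{inteq}) are locally uniform in $w_a$. The map $v^{(a-1)}\mapsto v^{(a)}$ is therefore continuous and injective on an open set. By Fubini's theorem it is defined almost surely, and $v^{(a)}$ has density $|F_a|^2$. This completes the induction.

For spin $\frac12$ we can say more. The current is nowhere spacelike, so $X_a$ crosses any spacelike hyperplane $\Sigma$ exactly once. For fixed $w_a$, the labels have total measure equal to the total flux through $\Sigma$. By the equality case of (\ref{flux}), the pair formed by $w_a$ and the crossing point has distribution $j_a^\mu(x|w_a)\,d\sigma_\mu\,dw_a$. The integral over $w_a$ is a partial trace, which the unitary operators $\hat S_b$, $b<a$, do not affect. It gives the current $\bar j_a$ of the reduced state of particle $a$. We have arrived at the main result:

\begin{quote}
{\bf (II)} {\em For every $n$, every $F$ and all fields described in Sec.~\ref{S42}, almost every initial datum determines exactly one solution of (\ref{law}), extending from past to future timelike infinity. Each $v^{(a)}$ has density $|F_a|^2$. In particular, the outgoing velocities obey the joint Born rule exactly. Each particle of spin $\frac12$ also has the Born position distribution $\bar j_a^\mu d\sigma_\mu$ on every spacelike hyperplane.}
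\end{quote}

The {\em joint} position distribution cannot be that of quantum theory on all hyperplanes, in this or any other theory of trajectories \cite{berndl}. Lasting records are nevertheless controlled at finite times. For spin $\frac12$, averaging (\ref{flux}) over $w_a$ bounds the probability that $X_a$ meets a hypersurface $B$ by
\begin{equation}
\delta_a=\sqrt2\int_B\bar j_a^0\,d\sigma ,
\end{equation}
where $d\sigma$ is the Euclidean area. Let $B$ be the walls separating the channels that record the outcomes for particle $a$, from some time onward. The channels occupied at later finite times, in any frames, then agree with those occupied at infinity except with probability $\sum_a\delta_a$.

\subsection{Covariance}

Let $\Lambda_1,\ldots,\Lambda_n$ be independent proper orthochronous Poincar\'e transformations. Let $\Lambda_b$ act on the $b$-th argument of $\psi$ and on the field of particle $b$. On each amplitude $F_a$ it acts by a Lorentz transformation of $v_b$ and a unitary, $v_b$-dependent map of the $b$-th index. For $b\ne a$ this unitary map drops out of the index sum in (\ref{law}). Under $\Lambda_a$ the current transforms as a vector field. Since $dv$ is invariant, we conclude:

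\begin{quote}
{\bf (III)} {\em The map $(X_1,\ldots,X_n)\mapsto(\Lambda_1X_1,\ldots,\Lambda_nX_n)$ takes solutions to solutions of the transformed problem and preserves their probabilities.}
\end{quote}

Ordinary covariance is the case of equal $\Lambda_a$. The full statement extends the multitime translation invariance of \cite{berndl}, and is a form of the relativity principle for subsystems discussed in \cite{struyve}. It is also clear from (\ref{law}) that if $F$ factorizes between two groups of particles, each group moves independently of the other. This generally fails when a foliation is defined by the total momentum, as in \cite{dgnsz}.

The law does use an order of the particles. This is a discrete label, on which Poincar\'e transformations do not act. All $n!$ orders give the same outgoing statistics, so one may treat the order as a uniformly distributed initial datum. We see next that the theory of \cite{nik} itself leads to this choice.

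\subsection{Relation with absolute time}
\label{S46}

Consider free one-component particles of spin 0, as in \cite{nik}. Start (\ref{oldB}) at $X_a(0)=\tau_av_a$, with $v=(v_1,\ldots,v_n)$ fixed. Let all $|\tau_a|$ and all $|\tau_a-\tau_b|$ tend to infinity, with
\begin{equation}\label{order}
\tau_1>\cdots>\tau_p>0>\tau_{p+1}>\cdots>\tau_n .
\end{equation}
As $s$ grows, the particles then pass through the finite region of spacetime one at a time. In Appendix~\ref{AB} we prove that, for $|F|^2$-almost every $v$, the solution of (\ref{oldB}) converges to the solution of (\ref{law}) with $v^{(p)}=v$. Convergence means that the asymptotic velocities converge, and that each trajectory, after a shift of its own parameter, converges uniformly on bounded intervals.

This regime is the typical one. Restrict the measure $|\psi|^2d^{4n}x$ to $|\tau_a|\le T$ and to $v$ in a compact set $V$, and normalize it. By (\ref{exact}) below, it is proportional to
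\begin{equation}
|\Phi(1/\tau_1,\ldots,1/\tau_n;v)|^2\prod_ad\tau_a\,dv_a ,
\end{equation}
where $\Phi$ is bounded and continuous, and $\Phi(0;v)=F(v)$. By dominated convergence, the distribution of $(\tau/T,v)$ converges in total variation as $T\to\infty$. In the limit the ratios $\tau_a/T$ are independent and uniform in $[-1,1]$, and $v$ is independent of them, with density proportional to $|F|^2$ on $V$.

These ratios are almost surely nonzero and distinct. So (\ref{order}) holds after a relabelling, and all orders are equally likely. Finally let $V$ exhaust $H^n$. By (II), distributing $v^{(p)}$ with density $|F_p|^2=|F|^2$ gives the same ensemble of solutions for every $p$. Therefore:

\begin{quote}
{\bf (IV)} {\em When the proper-time cutoff and then the velocity cutoff are removed, the spacetime ensemble of (\ref{oldB}) converges in distribution to the ensemble (II) with a uniformly random order.}
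\end{quote}

The absolute time survives only as that order. The statement concerns the cutoff specified above, and other regularizations of the infinite measure may have other limits.

\section{Examples}
\label{S5}

\subsection{Crossing the light barrier}
\label{S51}

A spacelike current at some point does not by itself show that particles arriving from infinity become superluminal. To see that they do, take one free particle of spin 0 with $m=1$ and
\begin{equation}\label{fex}
f(v)\propto\frac{3-v^0}{\sqrt{1+v^0}}\;e^{-v^0}.
\end{equation}
The solution is spherically symmetric. On the axis ${\bf x}=0$, with $y=v^0-1$,
\begin{equation}
\phi\propto e^{-it}\int_0^\infty y^{1/2}(2-y)e^{-(1+it)y}dy\propto
e^{-it}\,\frac{1+4it}{(1+it)^{5/2}},
\end{equation}
so that
\begin{equation}
\frac{j^0}{|\phi|^2}=1+\frac{5}{2(1+t^2)}-\frac{4}{1+16t^2}
=\frac{32t^4+106t^2-1}{2(1+t^2)(1+16t^2)} .
\end{equation}
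Thus $j^0$ is positive on the axis up to a time $t_0<0$, where it has a simple zero.

By current conservation, $W(t,r)=\int_0^rr'^2j^0(t,r')\,dr'$ is constant along trajectories. Near $(t_0,0)$ we have
\begin{equation}
W=r^3\left[-C(t-t_0)+O\big((t-t_0)^2+r^2\big)\right],\qquad C>0 .
\end{equation}
Fix a small $\delta>0$. The trajectory that comes in at rest runs along the axis. Trajectories with nearby labels cross $t=t_0-\delta$ at $0<r<\delta$, and so have $W>0$. By (I), almost all of them go on to future infinity.

If such a trajectory had no spacelike part, it would remain future-directed, since $j\ne0$ along it. It would then reach $t=t_0+\delta$ at $r<3\delta$. But $W\le0$ there, which is a contradiction. Hence {\em with positive probability the particle comes in slower than light, becomes faster than light, and goes out slower than light}. By (\ref{asym}) below, its mass tends to $m$ at both ends.

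\subsection{Bell correlations of superluminal particles}

Take two particles of spin 0, each with a two-valued internal index, and let
\begin{equation}
F=f(v_1)f(v_2)\,\frac{|\!\uparrow\downarrow\rangle-|\!\downarrow\uparrow\rangle}{\sqrt2},
\end{equation}
with $f$ given by (\ref{fex}). Particle $a$ crosses a pulse (\ref{pulse}) with $N=\boldsymbol\sigma\cdot{\bf n}_a$, where the unit vector ${\bf n}_a$ is a freely chosen setting. The outcome $o_a=\pm1$ is the sign of the first spatial component of $v_a^+$.

On the eigenspace $N=q$ the pulse shifts that component of the momentum by $qK$ (Appendix~\ref{AA}). By (II), therefore,
\begin{equation}\label{singlet}
\langle o_1o_2\rangle\to-{\bf n}_1\cdot{\bf n}_2\qquad(K\to\infty).
\end{equation}
For suitable settings the combination of correlations in \cite{chsh} approaches $2\sqrt2$. It is at most 2 if the distribution of initial data is independent of the settings and each outcome depends only on these data and its own setting. Here $o_1$ does not depend on ${\bf n}_2$. So for large $K$ the trajectory of particle 2 depends, with positive probability, on the field applied to particle 1.

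Before its pulse, each particle is guided by a positive multiple of $j[f]$. For large $u_0$, Sec.~\ref{S51} shows that each becomes superluminal with positive probability. The correlations do not depend on $u_0$. Thus {\em superluminal motion and Bell nonlocality occur together, with exact quantum statistics and no absolute time}.

\subsection{Dirac particles and dependence on the future}

For spin $\frac12$ the settings can be confined to spacelike separated regions. At $t=0$ take $\psi=\varphi_1({\bf x}_1)\varphi_2({\bf x}_2)\chi$, where the $\varphi_a$ are smooth, with distant compact supports. Let $\chi$ be the singlet in the subspace $\gamma^5=1$ of both particles, where the Dirac matrices $\boldsymbol\alpha$ act as Pauli matrices.

Apply to particle $a$ the potential energy $-K\delta_\epsilon(t)\eta_a({\bf x})$. Here $\delta_\epsilon\ge0$ is a smooth bump of unit integral supported in $0<t<\epsilon$. The smooth function $\eta_a$ equals ${\bf n}_a\cdot{\bf x}$ on the support of $\varphi_a$ and vanishes outside a neighborhood of it. As $\epsilon\to0$, the evolution through the pulse converges strongly to $e^{iK\eta_a}$, which shifts the momentum by $K{\bf n}_a$.

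Let $o_a$ be the sign of ${\bf n}_a\cdot{\bf v}_a^+$. By (\ref{free}), the operator of ${\bf v}/v^0$ is ${\bf p}\,(\boldsymbol\alpha\cdot{\bf p}+\gamma^0m)^{-1}$. For every ${\bf p}$,
\begin{equation}
({\bf n}\cdot{\bf p}+K)\left[\boldsymbol\alpha\cdot({\bf p}+K{\bf n})+\gamma^0m\right]^{-1}\to\boldsymbol\alpha\cdot{\bf n}\qquad(K\to\infty),
\end{equation}
and the limit has eigenvalues $\pm1$. Dominated convergence gives (\ref{singlet}) again.

In our law a trajectory can depend on a field applied later to another particle. The example shows that this cannot be avoided, by a variant of the arguments of \cite{hardy,gisin}. Consider any theory in which the trajectories are determined by the fields and by variables whose distribution is independent of the fields. Suppose that it gives the Born rule for outgoing velocities. Suppose also that it is covariant under separate translations of the particles, acting on those variables independently of the fields.

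By the inequality of \cite{chsh}, the outcome of one particle, say 2, changes with positive probability when only the setting of particle 1 is changed. There are then $t$ and $r$ such that, with positive probability, the two alternative trajectories of particle 2 differ at time $t$ inside the ball $|{\bf x}|<r$. Now translate particle 1, with both of its alternative pulses, into the absolute future of that ball. By covariance the difference remains. So {\em every such theory has an advanced dependence in its trajectories}. By (II), in our theory the position distribution of a Dirac particle is nevertheless independent of the fields applied to the others.

\section{Conclusion}
\label{S6}

We have shown that the superluminal velocities and nonlocal forces of \cite{nik} do not require an absolute time. With forces that depend on asymptotic velocities, each trajectory keeps its own parameter and its own mass constraint. The Bohmian realization is deterministic, has a normalized probability measure, and is covariant under separate Poincar\'e transformations of the particles. It gives the Born rule for scattering outcomes without a foliation, and covers spin $\frac12$ as well as spin 0. For free spinless particles it is also the limit of the absolute-time theory in its spacetime ensemble.

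The construction uses an order of the particles, and it has an advanced dependence that its symmetry makes unavoidable. It is restricted to a fixed number of particles in prescribed fields, which for spin 0 are plane pulses. We have not treated interaction Hamiltonians, particle creation, or settings chosen in response to other outcomes. Whether the law extends to these cases remains open.

\appendix

\section{Regularity of the currents}
\label{AA}

We first derive an exact form of the standard expansion at timelike infinity (cf.\ \cite{horm}). Parameterize $H$ by $\boldsymbol\zeta\in\mathbb R^3$ through
\begin{equation}
v'(\boldsymbol\zeta)=\left(1+\zeta^2/2,\ \boldsymbol\zeta\sqrt{1+\zeta^2/4}\right),\qquad
dv'=\sqrt{1+\zeta^2/4}\;d^3\zeta .
\end{equation}
Let $L_v$ be the boost from rest to $v$, and put $g_v(\boldsymbol\zeta)=\sqrt{1+\zeta^2/4}\,f(L_vv'(\boldsymbol\zeta))$. This is a Schwartz function that depends smoothly on $v$. Lorentz invariance and the Fourier transform of $e^{-im\tau\zeta^2/2}$ give, for $\pm\tau>0$,
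\begin{align}
\left(\frac{m}{2\pi}\right)^{3/2}\int dv'\,e^{-im\tau v\cdot v'}f(v')
&=|\tau|^{-3/2}e^{-im\tau\mp3\pi i/4}\,\Phi(1/\tau;v),\label{exact}\\
\Phi(\lambda;v)&=\int\frac{d^3k}{(2\pi)^3}\,e^{i\lambda k^2/2m}\,\hat g_v({\bf k}).\nonumber
\end{align}
The function $\Phi$ is smooth for all real $\lambda$, is bounded when $v$ stays in a compact set, and satisfies $\Phi(0;v)=f(v)$. The same formula applies to several arguments at once, and with smooth parameters. Negative frequencies follow by complex conjugation.

For $v$ in a compact set and large $|\tau|$, the point $\tau v$ lies before or after the field. So (R1) and (R2) need only be checked for free solutions.

\medskip\noindent{\em Spin $\frac12$.} We have $j^\tau=\bar\phi\sla{v}\phi$. The relations $\sla{v}f_\pm=\pm f_\pm$ imply $\bar f_+\sla{v}f_-=0$, and also $\bar f_\pm\sla{e}f_\pm=0$ when $e\cdot v=0$. So the leading term of $|\tau|^3j^\tau$ is $|f|^2$, while the leading transverse part of $j$ contains only cross terms proportional to $e^{\pm2im\tau}$. That transverse part equals $\tau j^i\partial_iv$, which proves (R1).

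The Dirac current is future-directed and never spacelike, which gives (R2). Plancherel's theorem gives $\int j^0d^3x=\int|f|^2dv$. Charge conservation then implies (R3) and the unitarity of $\hat S$. The potential changes the solution only by a smooth function of compact support at each time. By the usual energy estimates, $\hat S$ is therefore continuous on Schwartz functions.

\medskip\noindent{\em Free spin 0.} The metric inside the cone is $d\tau^2-\tau^2d\ell^2$, where $d\ell^2$ is the metric of $H$. Inserting (\ref{exact}) into the current gives (R1) with $b^i_\pm=0$, and hence (R2). The solution is a Schwartz function of ${\bf x}$, uniformly for bounded $t$, so $j$ is integrable on slabs.

For the rest of (R3), write $j^0={\rm Re}\,(\phi^\dagger\phi')$, where $\phi'=i\partial_t\phi/m$ has amplitude $v^0f$. At fixed $t$ we have $d^3x=|\tau|^3dv/v^0$. Consider the region in which $v$ lies in a compact set $V$. By (\ref{exact}), the integrals of $|j^0|$, $|\phi|^2$ and $|\phi'|^2$ over this region converge to
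\begin{equation}
\int_V|f|^2dv,\qquad\int_V\frac{|f|^2}{v^0}\,dv,\qquad\int_Vv^0|f|^2dv .
\end{equation}
By Plancherel's theorem, the integrals of $|\phi|^2$ and $|\phi'|^2$ over all space equal the last two expressions with $V=H$. Their exterior parts are thus small for large $V$ and $|t|$. By the Schwarz inequality so is the exterior integral of $|j^0|$, which proves (R3).

\medskip\noindent{\em Spin 0 in a pulse.} Put $\bar u=t+x^3$, $p=mv$ and $\kappa=p^0-p^3>0$. On the eigenspace $N=q$, the mode $e^{-ip\cdot x}$ continues through the pulse as the Volkov solution \cite{volkov}
\begin{equation}
\exp\left\{-\frac{i\kappa\bar u}{2}+i{\bf p}_\perp\!\cdot{\bf x}_\perp
-\frac{i}{2\kappa}\int^u\!\left[m^2+(p^1+q{\cal A})^2+(p^2)^2\right]du'\right\}.
\end{equation}
After the pulse this is the gauge factor $e^{-iqKx^1}$ times a free positive-frequency mode. The mode has $p^1$ shifted by $qK$ at fixed $\kappa$ and $p^2$, and a phase equal to $1/\kappa$ times a polynomial in ${\bf p}_\perp$. The shift is a Lorentz transformation, and $1/\kappa\le2p^0/m^2$. Hence $\hat S$ is unitary, and continuous on Schwartz functions.

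Inside the pulse, $\phi$ and its derivatives are Fourier transforms in $(\bar u,{\bf x}_\perp)$ of Schwartz functions of $(\kappa,{\bf p}_\perp)$, uniformly in $u$. These functions vanish to all orders at $\kappa=0$. So the pulse layer contributes a finite integral on slabs, and a vanishing flux as $|t|\to\infty$. As $t\to+\infty$, the region $u<u_0$ lies in the exterior region considered above, so its flux vanishes too. The outgoing solution contributes at most $Q$ in the limit. The case $t\to-\infty$ is symmetric, and (R3) follows.

\section{The limit of large time offsets}
\label{AB}

Here we prove the convergence used in Sec.~\ref{S46}. Apply (\ref{exact}) to a set $I$ of the arguments of $\psi$, and put $\lambda_b=1/\tau_b$. The resulting function $\Phi_I$ is smooth in $(\lambda_b,v_b)$ for $b\in I$ and in the remaining $x_a$. Where $\Phi_I\ne0$, Eq.~(\ref{oldB}) becomes
\begin{equation}\label{asym}
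\frac{d\tau_b}{ds}=1+\frac{\lambda_b^2}{m_b}\,\frac{\partial\arg\Phi_I}{\partial\lambda_b},\qquad
\frac{dv_b}{ds}=\frac{\lambda_b^2}{m_b}\,{\rm grad}_b\arg\Phi_I\qquad(b\in I),
\end{equation}
together with $\dot X_a=-\partial_a\arg\Phi_I/m_a$ for $a\notin I$. The gradient refers to $d\ell^2$. If $I$ contains all particles except $a$, then $\Phi_I$ at $\lambda=0$ is the guiding wave $\phi_a$.

On a compact set where $\Phi_I\ne0$, Eq.~(\ref{asym}) has the following consequence. While $|\tau_b|\ge L$, with $L$ large, $\tau_b$ increases, and the total changes of $v_b$ and of $\tau_b-s$ are $O(1/L)$.

By (II), almost every $v$ equals $v^{(p)}$ for a solution $(X_1,\ldots,X_n)$ of (\ref{law}) with $F(v^{(a)})\ne0$ for all $a$. Fix this solution. Say that a sequence of configurations is at {\em stage} $a$ if
\begin{equation}
\tau_b\to+\infty\ \ (b\le a),\qquad\tau_b\to-\infty\ \ (b>a),\qquad\tau_b-\tau_{b+1}\to+\infty ,
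\end{equation}
and the velocities tend to $v^{(a)}$. The initial data (\ref{order}) are at stage $p$.

Start at stage $a-1$. Run (\ref{oldB}) until particle $a$ has passed into the future cone and $\tau_a$ equals half the initial value of $\tau_a-\tau_{a+1}$. For $a=n$, stop at any values of $\tau_n$ that tend to infinity. Choose $L$ large and divide $X_a$ into three parts: the initial part up to $\tau_a=-L$, a compact middle part, and the final part from $\tau_a=L$.

On the first and third parts use $\lambda_a$ as the independent variable. The factors $\lambda_a^2$ cancel, and (\ref{asym}) gives
\begin{equation}
\frac{dv_a}{d\lambda_a}=-\frac{{\rm grad}_a\arg\Phi_I}{m_a\,d\tau_a/ds},
\end{equation}
with $I$ containing all particles. The right-hand side is smooth up to $\lambda_a=0$. On the middle part use $s$, with $a\notin I$. There $\phi_a\ne0$, because $j_a\ne0$. Each part is thus governed by a smooth differential equation on a bounded interval.

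As long as particle $a$ stays near these three parts, and the variables $(\lambda_b,v_b)$ of the others stay near $(0,w_a)$, all $\tau_b-s$ change by bounded amounts. By our stopping rule, $|\tau_b|$ then tends to infinity uniformly for $b\ne a$. So the variables of the others tend uniformly to $(0,w_a)$, and the equations for particle $a$ tend to those obeyed by $X_a$. Gronwall's inequality, applied to the three parts in turn, shows that the solution does stay in these neighborhoods and that particle $a$ converges to $X_a$. The differences $\tau_b-\tau_{b+1}$ have changed by bounded amounts, so we arrive at stage $a$.

After stage $n$, Eq.~(\ref{asym}) keeps the solution near $v^{(n)}$ for all later $s$. Its outgoing velocities therefore exist and converge to $v^{(n)}$. The same argument with $s$ reversed leads from stage $p$ to stage 0, which completes the proof.

\end{document}
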